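# A Lascoux–Schützenberger formula for all double Kostka polynomials, and the Orr–Shimozono conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Shoji proved a charge formula for the double Kostka polynomial $K_{\lambda\mu}(t)$ when $\mu=(\emptyset;\mu'')$. We prove such a formula for every $\mu$, and for Kostka–Shoji polynomials with any number of components. It follows from a catabolism formula for all dominant weights on cyclic quivers, as predicted by Orr and Shimozono. We also prove their cohomology vanishing conjecture for all quivers of types $A$ and $\tilde A$, in any orientation. Finally, we show that both vanishing and positivity fail for a quiver of type $D_4$.

## 1. Introduction

### 1.1. Known results

Let $\lambda=(\lambda^{(0)},\dots,\lambda^{(r-1)})$ and $\mu$ be $r$-tuples of partitions of total size $n$. Let $K_{\lambda\mu}(t)$ be the Kostka–Shoji polynomial, denoted $K^-_{\lambda\mu}(t)$ in [Sh2]. It is the Kostka–Foulkes polynomial for $r=1$ and the double Kostka polynomial for $r=2$.

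For $r=1$, Lascoux and Schützenberger [LS] expressed it as a sum over tableaux weighted by charge. Liu and Shoji [LiS, Theorem 3.12] did the same for $r=2$ and $\mu=(\emptyset;\mu'')$. Their formula was extended to all $r$ by Shoji [Sh1], and to sequences of rectangles by Orr and Shimozono [OS2]. In all these results the weight is concentrated in one component.

For general $\mu$, the coefficients are known to be nonnegative by geometry [AH, FI, Hu, Sh2]. Kato [Ka2] realised them as branching multiplicities of level one affine Demazure modules. To our knowledge, no formula of Lascoux–Schützenberger type was known for general $\mu$.

### 1.2. The cocharge formula

Tableaux are semistandard. We identify a tableau with its word, read from left to right and from the bottom row to the top row. The insertion tableau of a word $w$ is $P(w)$, and $\equiv$ denotes Knuth equivalence. We write $\operatorname{cc}(w)$ for the ordinary cocharge, which is recalled in §4.

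A *multitableau* is a tuple $T=(T^{(0)},\dots,T^{(r-1)})$ of tableaux, with superscripts read modulo $r$. Put
$$\operatorname{cc}(T)=\operatorname{cc}\big(T^{(0)}T^{(1)}\cdots T^{(r-1)}\big).$$
Interlace the parts of $\mu$ to form the composition
$$\gamma=(\mu^{(0)}_1,\dots,\mu^{(r-1)}_1,\ \mu^{(0)}_2,\dots,\mu^{(r-1)}_2,\ \dots).$$
A multitableau of content $\gamma$ is **$\mu$-admissible** if the following step can be carried out successively for $k=1,2,\dots$.

> Let $i\equiv k-1 \pmod r$. Require that all letters $k$ lie in $T^{(i)}$, so that its first row is $k^{\gamma_k}u_k$ for some word $u_k$. Remove this row. Then replace $T^{(i+1)}$ by $P(u_kT^{(i+1)})$.

Put $n(\mu)=\sum_{i,j}(j-1)\mu^{(i)}_j$, $b(\mu)=\sum_i i|\mu^{(i)}|$ and $a(\mu)=r\,n(\mu)+b(\mu)$. As usual, let $\widetilde K_{\lambda\mu}(t)=t^{a(\mu)}K_{\lambda\mu}(t^{-1})$.

**Theorem A.** *For all $r$, $\lambda$ and $\mu$,*
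$$\widetilde K_{\lambda\mu}(t)=t^{b(\lambda)}\sum_T t^{\,r\operatorname{cc}(T)},$$
*where $T$ runs over the $\mu$-admissible multitableaux of shape $\lambda$.*

If $\mu=(\emptyset,\dots,\emptyset,\xi)$, each round of $r$ steps sweeps the smallest letter into the last component. Every multitableau of content $\gamma$ is then admissible, and we recover the theorems of Liu–Shoji and Shoji. Liu and Shoji concatenate the two tableaux in the other order, which gives the same sum because $c^\nu_{\lambda'\lambda''}=c^\nu_{\lambda''\lambda'}$.

For $r=2$, Theorem A and [AH, Theorem 5.2] give all local intersection cohomology Betti numbers of the enhanced nilpotent cone. The stalk of $\mathcal H^{2j}\mathrm{IC}(\overline{\mathcal O}_\lambda)$ along $\mathcal O_\mu$ has dimension equal to the number of $\mu$-admissible bitableaux of shape $\lambda$ and cocharge $n(\lambda)+j$.

**Example.** Let $\lambda=(21;1)$ and $\mu=(1^3;1)$, so that $\gamma=(1,1,1,0,1)$. Three of the eight bitableaux are admissible. With a slash separating rows, they are
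$$(12/5;\,3),\qquad(12/3;\,5),\qquad(15/3;\,2).$$
Their words $5123$, $3125$, $3152$ have cocharges $1,2,2$. Thus $\widetilde K_{\lambda\mu}=t^3+2t^5$ and $K_{\lambda\mu}=t^4+2t^2$, in agreement with the tables in [LiS].

### 1.3. Quivers

We recall the setting of [OS1]. Let $Q$ be a quiver with a variable $t_h$ for each arrow $h$. A *datum* is a sequence $\mathbf d=(i_k,a_k,\mu(k))_{1\le k\le m}$, where $i_k$ is a vertex, $a_k\ge1$, and $\mu(k)\in\mathbb Z^{a_k}$ is weakly decreasing. Let $\mu^{(i)}\in\mathbb Z^{\nu_i}$ be the concatenation of the $\mu(k)$ with $i_k=i$. The datum is *dominant* if every $\mu^{(i)}$ is weakly decreasing.

Split variables $x^{(i)}_1,\dots,x^{(i)}_{\nu_i}$ into the corresponding consecutive blocks $x(k)$, and put
$$\Xi_{\mathbf d}(x)=\prod_{k<l}\ \prod_{h:\,i_k\to i_l}\ \prod_{y\in x(k),\ y'\in x(l)}\frac1{1-t_hy/y'}.$$
Let $\pi$ be the Weyl symmetriser for $G=\prod_iGL_{\nu_i}(\mathbb C)$, so that $\pi(x^\lambda)=s_\lambda(x)$ for dominant $\lambda$. The *quiver Kostka–Shoji polynomials* are defined by
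$$\pi\big(x^\mu\,\Xi_{\mathbf d}(x)\big)=\sum_{\lambda\text{ dominant}}\mathcal K_{\lambda,\mathbf d}\,s_\lambda(x).\tag{1}$$
Adding a constant to all entries of $\lambda$ and $\mu$ does not change them. We may therefore assume that all entries are nonnegative.

The cyclic quiver has vertex set $\mathbb Z/r$ and arrows $i\to i+1$ with variables $t_i$. Shoji [Sh2] proved the following identity, conjectured in [FI]. For $\gamma$ as in §1.2,
$$K_{\lambda\mu}(t)=\mathcal K_{\lambda,\mathbf d}(t,\dots,t),\qquad \mathbf d=\big(k-1 \bmod r,\ 1,\ (\gamma_k)\big)_{1\le k\le rn}.\tag{2}$$

The series (1) has a geometric meaning. Let $E$ be the space of representations of $Q$ on $V=\bigoplus_i\mathbb C^{\nu_i}$. Lusztig's convolution diagram $\mathcal W$ consists of pairs $(\phi,V(\bullet))$. Here $\phi\in E$, and $V=V(0)\supset\dots\supset V(m)=0$ is a graded flag such that $V(k-1)/V(k)$ has dimension $a_k$ and lies at $i_k$, and $\phi V(k-1)\subset V(k)$. Then (1) is the equivariant Euler characteristic of the vector bundle
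$$\mathcal E_{\mathbf d}=\bigotimes_k\mathbb S_{\mu(k)}\big(V(k-1)/V(k)\big)$$
on $\mathcal W$, where $\mathbb S$ denotes a Schur functor.

Orr and Shimozono made two conjectures about dominant data.

* **Catabolism** [OS1, Conjecture 4.4]. For oriented cycles and paths, $\mathcal K_{\lambda,\mathbf d}$ enumerates catabolizable multitableaux. For one loop this is a conjecture of Shimozono and Weyman [SW], proved by Blasiak, Morse and Pun [BMP].
* **Vanishing** [OS1, §2]. For every quiver, $H^p(\mathcal W,\mathcal E_{\mathbf d})=0$ for $p>0$. In particular, $\mathcal K_{\lambda,\mathbf d}$ has nonnegative coefficients. This was known for sufficiently dominant weights [Pa], for the data in (2) [FI, Hu], and for one loop [Ka1].

We now describe their catabolism operation in our notation. Let $\mathbf d$ be a datum on the cyclic quiver, and let $\gamma$ be the concatenation of $\mu(1),\dots,\mu(m)$. Split the letters $1,2,\dots$ into consecutive intervals $\mathsf A_k$ of sizes $a_k$. Let $Y_k$ be the tableau of shape $\mu(k)$ whose $p$-th row is filled with the $p$-th letter of $\mathsf A_k$.

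A multitableau of content $\gamma$ is **$\mathbf d$-catabolizable** if the following step can be carried out for $k=1,\dots,m$.

> Let $i=i_k$. Require that the letters of $\mathsf A_k$ all lie in $T^{(i)}$ and form $Y_k$ there. Remove the first $a_k$ rows of $T^{(i)}$, and let $u_k$ be the word of these rows with $Y_k$ erased. Then replace $T^{(i+1)}$ by $P(u_kT^{(i+1)})$.

For such a $T$, put $d_i(T)=\sum_{k:\,i_k=i}|u_k|$.

**Theorem B.** *For every dominant datum on a cyclic quiver,*
$$\mathcal K_{\lambda,\mathbf d}=\sum_T\prod_i t_i^{d_i(T)},$$
*where $T$ runs over the $\mathbf d$-catabolizable multitableaux of shape $\lambda$.*

Setting $t_{r-1}=0$ gives the formula for an oriented path.

**Theorem C.** *The vanishing conjecture holds for every quiver whose underlying graph is a disjoint union of paths and cycles. Cycles of lengths one and two are allowed, and the orientation is arbitrary.*

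**Theorem D.** *Suppose that $Q$ has a subquiver of type $D_5$, or a subquiver of type $D_4$ in which the central vertex is neither a source nor a sink. Then some $\mathcal K_{\lambda,\mathbf d}$ with $\mathbf d$ dominant has a negative coefficient. In particular, the vanishing conjecture is false for $Q$.*

Theorems C and D decide the vanishing conjecture for all connected Dynkin quivers except the two $D_4$ quivers with a central source or sink. We do not settle these two.

The proof of Theorem B builds on the use of generalised Demazure crystals by Naoi [N] and by Blasiak, Morse and Pun [BMP]. The new device is to cut the affine Dynkin diagram at $r$ points that move independently. Each cut carries its own part of the level, so dominance is needed only at each vertex separately. Theorem C uses a filtration due to Feigin, Khoroshkin and Makedonskyi [FKM]. Non-vanishing results related to Theorem D, for several copies of the adjoint representation, are due to Vilonen and Xue [VX].

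## 2. A recursion

In §§2–4 the quiver is cyclic. Take alphabets $Z=(Z^{(0)},\dots,Z^{(r-1)})$ and define the symmetric function
$$H_{\mathbf d}[Z]=\sum_\lambda\mathcal K_{\lambda,\mathbf d}\prod_js_{\lambda^{(j)}}[Z^{(j)}].$$
The sum is over tuples of partitions, and the coefficient is zero if some $\lambda^{(j)}$ has more than $\nu_j$ parts. The following is a finite-variable form of the creation operators of [OS1].

**Lemma 1.** *Let $(i,a,\eta)$ be the first triple of $\mathbf d$, and let $\mathbf d'$ be the rest of $\mathbf d$. Let $Z^{(i)}=z_1+\dots+z_s$ with $s\ge a$, and put $U=z_1+\dots+z_a$. Then*
$$H_{\mathbf d}[Z]=\pi_z\Big(z_1^{\eta_1}\cdots z_a^{\eta_a}\,H_{\mathbf d'}\big[Z^{(i)}-U,\ Z^{(i+1)}+t_iU\big]\Big).$$
*Here $\pi_z$ is the Weyl symmetriser in $z_1,\dots,z_s$, and the other alphabets are unchanged. For $r=1$ the substitution is $Z^{(0)}\mapsto Z^{(0)}-U+t_0U$.*

*Proof.* For an integer vector $\alpha$, define $s_\alpha[Z]$ by the Jacobi–Trudi determinant. With $\Omega[xZ]=\sum_jx^jh_j[Z]$, this means
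$$s_\alpha[Z]=[x^\alpha]\prod_p\Omega[x_pZ]\prod_{p<p'}(1-x_{p'}/x_p).$$
These functions obey the same straightening rule as $\pi(x^\alpha)$. They vanish when $\alpha$ is dominant and has a negative entry. Hence
$$H_{\mathbf d}[Z]=[x^\mu]\ \Xi_{\mathbf d}(x^{-1})\prod_j\Big(\prod_p\Omega[x^{(j)}_pZ^{(j)}]\prod_{p<p'}(1-x^{(j)}_{p'}/x^{(j)}_p)\Big).$$

Write $x(1)=(y_1,\dots,y_a)$ and $y^*=\sum_py_p^{-1}$. The factors linking $x(1)$ to a later variable $x$ are $\Omega[-xy^*]$ if $x$ lies at vertex $i$, and $\Omega[t_ixy^*]$ if $x$ lies at vertex $i+1$. Extracting coefficients in the later variables therefore produces
$$H_{\mathbf d'}[Z^{(i)}-y^*,\ Z^{(i+1)}+t_iy^*]=\sum_{\alpha\in\mathbb Z_{\ge0}^a}y^{-\alpha}g_\alpha[Z],$$
where each $g_\alpha$ is symmetric in each alphabet. Extracting the coefficient of $y^\eta$ then gives
$$H_{\mathbf d}=\sum_\alpha s_{\eta+\alpha}[Z^{(i)}]\,g_\alpha[Z].$$
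Finally, $s_{\eta+\alpha}[Z^{(i)}]=\pi_z(z^{\eta+\alpha})$, and $\pi_z$ commutes with multiplication by $g_\alpha$. ∎

## 3. Proof of Theorem B

### 3.1. Affine crystals

We use crystals of type $A^{(1)}_{N-1}$ with $N\ge3$, regarded as coloured graphs. The operators are $e_j,f_j$ and the fundamental weights are $\Lambda_j$, for $j\in\mathbb Z/N$. Tensor products follow Kashiwara's convention.

Let $B(\Lambda)$ be the highest weight crystal with highest element $v_\Lambda$. The component of $v_\Lambda\otimes v_{\Lambda'}$ in $B(\Lambda)\otimes B(\Lambda')$ is $B(\Lambda+\Lambda')$. Let $B^s$ be the one-row Kirillov–Reshetikhin crystal. Its elements are the multisets of $s$ elements of $\mathbb Z/N$, and $f_j$ changes one $j$ into $j+1$.

Call a finite subset $S$ of a crystal **good** if every connected component meeting $S$ is isomorphic to some $B(\Lambda)$ and meets $S$ in a Demazure crystal. We use three known theorems.

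**(K1)** [Kas] A Demazure crystal $B_w(\Lambda)$ meets each $j$-string in the empty set, the top element, or the whole string. In particular, it is closed under $e_j$ where $e_j$ is defined. The union of the $j$-strings meeting it is $B_{w'}(\Lambda)$, where $w'$ is the longer of $w$ and $s_jw$.

**(K2)** [LLM, J] If $D\subset B(\Lambda)$ is a Demazure crystal and $\theta$ is dominant, then $v_\theta\otimes D$ is good in $B(\theta)\otimes B(\Lambda)$.

**(K3)** [KMN] There is an isomorphism $B(s\Lambda_c)\otimes B^s\cong B(s\Lambda_{c+1})$ taking $v_{s\Lambda_c}\otimes(c+1)^s$ to $v_{s\Lambda_{c+1}}$.

For $J\subsetneq\mathbb Z/N$, let $F_JS$ be the union of the $J$-components meeting $S$. If $S$ is good, (K1) shows that $F_JS$ is good. It is obtained from $S$ by completing strings successively along a reduced word for the longest element of the Weyl group of $J$.

Take variables $q$ and $z_p$ ($p\in\mathbb Z$) subject to $z_{p+N}=qz_p$. The ratio $z_{j+1}/z_j$ depends only on $j$ modulo $N$. A **weighting** of a crystal is a function $\omega$, with Laurent monomials as values, such that
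$$\omega(f_jv)=\omega(v)\,z_{j+1}/z_j .$$
Since the affine simple roots are linearly independent, $B(\Lambda)$ has a weighting with any prescribed value at $v_\Lambda$. The product of two weightings is a weighting of the tensor product.

### 3.2. Moving cuts

Fix a dominant datum $\mathbf d$. Let $\mathbf d_k$ consist of its triples numbered $k,\dots,m$, with the letters not renumbered. Put
$$n=|\gamma|,\qquad M=n+\sum_k a_k+3,\qquad N=rM.$$
For $0\le i<r$ and $1\le k\le m+1$, define the *cuts*
$$c_{k,i}=(r-1-i)M+\sum_{l<k,\ i_l=i}a_l,\qquad c_{k,-1}=c_{k,r-1}+N.$$
The integer intervals $I_{k,i}=(c_{k,i},\,c_{k,i-1}]$ each have more than $n$ elements. Their union $I_k$ is a system of representatives for $\mathbb Z/N$. Let $J_k\subset\mathbb Z/N$ be the complement of the cuts at stage $k$, and put $Z_k^{(i)}=\sum_{p\in I_{k,i}}z_p$.

Passing from $k$ to $k+1$ transfers the first $a_k$ elements of the interval numbered $i_k$ to the end of the interval numbered $i_k+1$. When $i_k=r-1$, these elements are also increased by $N$. Specialise
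$$t_0=\dots=t_{r-2}=1,\qquad t_{r-1}=q.\tag{3}$$
Then the passage from $Z_k$ to $Z_{k+1}$ is exactly the substitution in Lemma 1.

Let $\mathcal B_k=\bigotimes_lB^{\gamma_l}$, where $l$ runs through $\mathsf A_k\cup\dots\cup\mathsf A_m$ in increasing order. We view an element of $\mathcal B_k$ as a family $R=(R_p)_{p\in\mathbb Z/N}$ of weakly increasing words, called rows. The multiplicity of the letter $l$ in $R_p$ is the multiplicity of $p$ in the factor indexed by $l$. Thus $f_j$ moves a letter from $R_j$ to $R_{j+1}$.

Define a multitableau $P_k(R)$ by
$$P_k(R)^{(i)}=P\big(R_{c_{k,i-1}}\cdots R_{c_{k,i}+2}\,R_{c_{k,i}+1}\big).$$
We apply the crystal form of the RSK correspondence (see [vL] or [BMP, §6]) to each interval separately.

**(RSK)** The fibres of $P_k$ are the $J_k$-components of $\mathcal B_k$. The highest element of the fibre over $T$ is obtained by placing the rows of $T^{(i)}$ at the start of $I_{k,i}$. We identify this element with $T$. If $T$ has shape $\lambda$, the sum of $\prod_{p\in I_k}z_p^{|R_p|}$ over the fibre is $\prod_is_{\lambda^{(i)}}[Z_k^{(i)}]$.

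Now set
$$D_k=\{R\in\mathcal B_k: P_k(R)\text{ is }\mathbf d_k\text{-catabolizable}\},$$
and, for $R\in D_k$,
$$\omega_k(R)=q^{d_{r-1}(P_k(R))}\prod_{p\in I_k}z_p^{|R_p|}.$$
Let $m_{k,i}$ be the largest entry among the $\mu(l)$ with $l\ge k$ and $i_l=i$, or $0$ if there is none. Put
$$\Lambda^k=\sum_{i=0}^{r-1}m_{k,i}\Lambda_{c_{k,i}}.$$
The weight $\Lambda^k$ is supported on the cuts. Hence, for $j\in J_k$, the operators $e_j,f_j$ act on $v_{\Lambda^k}\otimes R$ exactly as they act on $R$.

**Proposition 2.** *For $1\le k\le m+1$:*

1. *The subset $v_{\Lambda^k}\otimes D_k$ of $B(\Lambda^k)\otimes\mathcal B_k$ is good.*
2. *The function $v_{\Lambda^k}\otimes R\mapsto\omega_k(R)$ extends to a weighting of the components meeting this subset.*
3. *Under the specialisation (3), $\sum_{R\in D_k}\omega_k(R)=H_{\mathbf d_k}[Z_k]$.*

*Proof.* We use descending induction on $k$. For $k=m+1$ the crystal has one element, and all three statements are trivial.

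Let $k\le m$. Write $(i,a,\eta)=(i_k,a_k,\mu(k))$, $c=c_{k,i}$ and $J=J_k$. Put
$$y=(c+1)^{\eta_1}\otimes\dots\otimes(c+a)^{\eta_a},\qquad z^y=z_{c+1}^{\eta_1}\cdots z_{c+a}^{\eta_a},\qquad S=y\otimes D_{k+1}\subset\mathcal B_k.$$

*Step 1: $v_{\Lambda^k}\otimes S$ is good.* Set $\eta_{a+1}=m_{k+1,i}$. Dominance gives $m_{k,i}=\eta_1\ge\dots\ge\eta_{a+1}$. The weight
$$\theta=\sum_{p=1}^a(\eta_p-\eta_{p+1})\Lambda_{c+p}$$
is therefore dominant, and
$$\Lambda^k+\sum_{p=1}^a\eta_p(\Lambda_{c+p}-\Lambda_{c+p-1})=\theta+\Lambda^{k+1}.$$

Suppose $\Lambda-s\Lambda_j$ is dominant. Embed $B(\Lambda)$ in $B(\Lambda-s\Lambda_j)\otimes B(s\Lambda_j)$ and apply (K3). This shows that $v_\Lambda\otimes(j+1)^s$ is the highest element of a component isomorphic to $B(\Lambda-s\Lambda_j+s\Lambda_{j+1})$.

Apply this observation successively with $(j,s)=(c+p-1,\eta_p)$ for $p=1,\dots,a$. This is allowed because $\eta_1=m_{k,i}$ and $\eta_p\le\eta_{p-1}$ for $p\ge 2$. We find that $v_{\Lambda^k}\otimes y$ is the highest element of a component isomorphic to $B(\theta+\Lambda^{k+1})$.

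Consequently, $B(\theta+\Lambda^{k+1})\otimes\mathcal B_{k+1}$ embeds as a union of components in both
$$B(\Lambda^k)\otimes\mathcal B_k\qquad\text{and}\qquad B(\theta)\otimes B(\Lambda^{k+1})\otimes\mathcal B_{k+1}.$$
Under these embeddings, $v_{\Lambda^k}\otimes y\otimes R$ corresponds to $v_\theta\otimes v_{\Lambda^{k+1}}\otimes R$. By induction and (K2), $v_{\Lambda^k}\otimes S$ is good.

Give $B(\theta)$ the weighting with value $z^y$ at $v_\theta$. Together with statement 2 for $k+1$, this yields a weighting $\omega$ of the components meeting $v_{\Lambda^k}\otimes S$, with
$$\omega(v_{\Lambda^k}\otimes y\otimes R)=z^y\,\omega_{k+1}(R)\qquad(R\in D_{k+1}).\tag{4}$$

*Step 2: $D_k=F_JS$.* Let $T\in\mathcal B_k$ be $J$-highest, that is, a multitableau. It has the form $y\otimes R$ exactly when the letters of $\mathsf A_k$ form $Y_k$ in $T^{(i)}$. In that case $u_k=R_{c+a}\cdots R_{c+1}$.

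Moving the cut from $c$ to $c+a$ takes these rows away from interval $i$ and appends them to interval $i+1$. This prefixes $u_k$ to the word of interval $i+1$. Thus $P_{k+1}(R)$ is the result of applying catabolism step $k$ to $T$. It follows that
$$T\in S\iff T\text{ is }\mathbf d_k\text{-catabolizable}.$$

By Step 1 and (K1), $S$ is closed under $e_j$ for $j\in J$. So a $J$-component meets $S$ if and only if its highest element lies in $S$. By (RSK), $D_k=F_JS$. This proves statement 1.

*Step 3: the weighting.* Let $T=y\otimes R\in S$ be $J$-highest. If $i\ne r-1$, then $I_{k+1}=I_k$, and catabolism step $k$ does not contribute to $d_{r-1}$. If $i=r-1$, that step contributes $|u_k|$ to $d_{r-1}$. In this case $\omega_{k+1}(R)$ uses $z_{c+N+p}=qz_{c+p}$ in place of $z_{c+p}$ for $1\le p\le a$, which contributes $q^{|u_k|}$.

In both cases $z^y\omega_{k+1}(R)=\omega_k(T)$. The functions $\omega$ and $\omega_k$ change in the same way along $J$-arrows, so they agree on all of $D_k$. This proves statement 2.

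*Step 4: the character.* Let $j\in J$, represented so that $j,j+1\in I_k$. Let $\pi_j$ be the Demazure operator
$$\pi_jg=\frac{z_jg-z_{j+1}s_jg}{z_j-z_{j+1}}$$
on polynomials in $q$ and the $z_p$ with $p\in I_k$. If $R$ is the top of a $j$-string in $D_k$, that string has $|R_j|-|R_{j+1}|+1$ elements. Hence $\pi_j$ sends $\omega_k(R)$ to the sum of $\omega_k$ over the string, and it fixes that sum.

By (K1), the sum of $\omega_k$ over $F_JS$ is therefore obtained from its sum over $S$ by applying the product $\pi_J$ of the Weyl symmetrisers of the alphabets $Z_k^{(0)},\dots,Z_k^{(r-1)}$. By (4) and induction,
$$\sum_{R\in D_k}\omega_k(R)=\pi_J\big(z^yH_{\mathbf d_{k+1}}[Z_{k+1}]\big).$$
The argument of $\pi_J$ is already symmetric in each of these alphabets other than $Z_k^{(i)}$. By Lemma 1, the right side is $H_{\mathbf d_k}[Z_k]$. ∎

*Proof of Theorem B.* Apply Proposition 2(3) with $k=1$, and group the terms using (RSK). Each alphabet has more than $n$ variables, so we may compare Schur coefficients. This proves the theorem under the specialisation (3).

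By (1), every monomial $\prod_i t_i^{d_i}$ of $\mathcal K_{\lambda,\mathbf d}$ satisfies
$$d_i-d_{i-1}=|\lambda^{(i)}|-|\mu^{(i)}|\qquad(i\in\mathbb Z/r).\tag{5}$$
The numbers $d_i(T)$ also satisfy (5), as one sees by counting the letters that enter and leave component $i$. Thus $d_{r-1}$ determines all the exponents, and the specialisation loses no information. ∎

## 4. Proof of Theorem A

We recall the standard properties of cocharge [LS; Lo, Chapter 5].

The Lascoux–Schützenberger operators $\sigma_j$ define an action of the symmetric group on words which permutes the content. The operator $\sigma_j$ alters only the letters $j$ and $j+1$. It respects Knuth equivalence, preserves weakly increasing words, and commutes with cyclic rotation of words.

For a word of partition content $\xi$, the cocharge is $n(\xi)$ minus the charge. It is extended to all words by invariance under the $\sigma_j$. It is nonnegative, constant on Knuth classes, and zero on weakly increasing words. Moreover, for a letter $x$,
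$$\operatorname{cc}(xv)=\operatorname{cc}(vx)+1\quad\text{if $xv$ has partition content and $x\ne1$.}\tag{6}$$

Our content $\gamma$ is usually not a partition, so we need the following lemma.

**Lemma 3.**

(a) *If some letter $k<x$ has maximal multiplicity in $xv$, then $\operatorname{cc}(xv)=\operatorname{cc}(vx)+1$.*

(b) *If all letters of $v$ exceed $k$, then $\operatorname{cc}(k^sv)=\operatorname{cc}(v)$ for every $s\ge0$.*

*Proof.* (a) Apply $\sigma_{k-1},\dots,\sigma_1$ in turn. The first letter $x$ is unchanged, and the letter $1$ now has maximal multiplicity. Sort the content using operators $\sigma_j$ with $j\ge2$. The first letter remains greater than $1$. All these operators commute with rotation, so (6) applies.

(b) Using operators $\sigma_j$ with $j>k$, we may assume that $k+1$ has maximal multiplicity in $v$. We induct on $\operatorname{cc}(v)$. If $P(v)$ has at most one row, both sides are zero.

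Otherwise, replace $v$ by the Knuth equivalent column word of $P(v)$. Then $v=xyv'$ with letters $x>y>k$. The Knuth relations $kxy\equiv xky$ and $kxk\equiv xkk$ give $k^sv\equiv xk^syv'$. Since $x>k+1$, part (a) gives
$$\operatorname{cc}(k^sv)=\operatorname{cc}(k^syv'x)+1,\qquad \operatorname{cc}(v)=\operatorname{cc}(yv'x)+1.$$
Now apply the induction hypothesis to $yv'x$. ∎

For the datum in (2), catabolizable means $\mu$-admissible.

**Proposition 4.** *If $T$ is $\mu$-admissible, then $\operatorname{cc}(T)=n(\mu)-d_{r-1}(T)$.*

*Proof.* Let $T_k$ be the multitableau just before step $k$. It is empty for large $k$. With $i\equiv k-1$, write $T_k^{(i)}=S_k\,k^{\gamma_k}u_k$, where $S_k$ is the part below the first row. Put
$$w_k=T_k^{(i)}T_k^{(i+1)}\cdots T_k^{(i+r-1)}.$$
Then
$$w_{k+1}\equiv u_k\,T_k^{(i+1)}\cdots T_k^{(i+r-1)}\,S_k .$$

The letters of $S_k$ stay in component $i$ until step $k+r$. A letter $l$ with $k<l<k+r$ must lie in a different component at step $l$. So every letter of $S_k$ is at least $k+r$.

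On the other hand, $\gamma_l\ge\gamma_{l+r}$ for all $l$. Hence one of the letters $k,\dots,k+r-1$ has maximal multiplicity in $w_k$.

We may therefore rotate $S_k$ to the end of $w_k$, one letter at a time, using Lemma 3(a). We then delete the prefix $k^{\gamma_k}$ using Lemma 3(b). This gives $\operatorname{cc}(w_k)=|S_k|+\operatorname{cc}(w_{k+1})$, and so
$$\operatorname{cc}(T)=\sum_{k\ge1}|S_k|.$$

The tableau treated at step $k+r$ is $P(u_{k+r-1}S_k)$. Counting its letters gives
$$|S_k|-|S_{k+r}|=\gamma_{k+r}+|u_{k+r}|-|u_{k+r-1}|.$$
Multiply by $\lceil k/r\rceil$ and sum over $k\ge1$. The result is
$$\sum_k|S_k|=\sum_l\big(\lceil l/r\rceil-1\big)\gamma_l-\sum_{r\mid l}|u_l|=n(\mu)-d_{r-1}(T).\qquad∎$$

*Proof of Theorem A.* Multiply (5) by $i$ and sum over $0\le i<r$. This gives
$$b(\lambda)-b(\mu)=r\,d_{r-1}(T)-\sum_id_i(T).$$
By Proposition 4,
$$\sum_id_i(T)=a(\mu)-b(\lambda)-r\operatorname{cc}(T).$$
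Theorem A now follows from (2) and Theorem B. ∎

## 5. Proof of Theorem C

Let $B$ be the lower triangular Borel subgroup of a complex general linear group $G$. For a $B$-module $M$, write $H^p(G/B,M)$ for the cohomology of the bundle $G\times^BM$. With this convention, dominant characters give globally generated line bundles.

A *P-module* is the dual of a Demazure module for $B$. A *Q-module* is the dual of the quotient of a Demazure module by the sum of the Demazure modules properly contained in it. These are the dual Joseph modules and the minimal relative Schubert modules of [vdK]. The trivial module is of both kinds. A module is *excellent* if it has a filtration by P-modules.

We use three known results.

**(V1)** [vdK, Chapter 3] If $\mathsf P$ is a P-module and $\mathsf Q$ is a Q-module, then $H^p(B,\mathsf P\otimes\mathsf Q)=0$ for $p>0$.

**(V2)** [Po; vdK, Chapter 6] An excellent module stays excellent after tensoring with a dominant character, or with a finite-dimensional rational $G$-module.

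**(V3)** [FKM, Theorem A, dualised] Let $B\subset GL(V)$ and $B'\subset GL(V')$ be Borel subgroups, and let $W\subset\operatorname{Hom}(V,V')$ be a $B\times B'$-stable subspace. Then each $\operatorname{Sym}^d(W^*)$ has a $B\times B'$-filtration with quotients $\mathsf Q\boxtimes\mathsf P$, where $\mathsf Q$ is a Q-module and $\mathsf P$ is a P-module.

In [FKM], $W$ is a staircase space of matrices with no identically zero row or column. The general case follows. Indeed, let $V_0'\subset V'$ be $B'$-stable. A Demazure module in $\mathbb S_\lambda V_0'$ is also a Demazure module in $\mathbb S_\lambda V'$, generated by the same extremal vector and having the same Demazure submodules. The same holds for a $B$-stable subspace of $V^*$.

Applying (V3) to the transpose of $W$, inside $\operatorname{Hom}(V'^*,V^*)$, gives a second filtration. Its quotients have the form $\mathsf P\boxtimes\mathsf Q$. So we may choose which end of an arrow receives the P-module.

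The following statement is stronger than Theorem C.

**Proposition 5.** *Let $Q$ be as in Theorem C, and let $G=\prod_i G_i$ and $B=\prod_i B_i$, where $G_i=GL(V_i)$. For each arrow $h:i\to j$, let $W_h\subset\operatorname{Hom}(V_i,V_j)$ be any subspace stable under right multiplication by $B_i$ and left multiplication by $B_j$. Put $W=\bigoplus_hW_h$. Then, for every dominant weight $\mu$,*
$$H^p\big(G/B,\ \mathbb C_\mu\otimes\operatorname{Sym}(W^*)\big)=0\qquad(p>0).$$

*Proof.* Choose a direction of travel along each path and cycle, regardless of the arrows. For each edge $h$, filter $\operatorname{Sym}(W_h^*)$ so that the Q-module is at the vertex we leave and the P-module is at the vertex we reach.

Each vertex is left at most once and reached at most once. Thus each graded piece of $\operatorname{Sym}(W^*)=\bigotimes_h\operatorname{Sym}(W_h^*)$ has a finite $B$-filtration with quotients of the form
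$$\boxtimes_i\,(\mathsf P_i\otimes\mathsf Q_i).$$
Missing factors at the ends of paths are taken to be trivial.

By the Künneth formula, it suffices to treat $M=\mathbb C_{\mu^{(i)}}\otimes\mathsf P_i\otimes\mathsf Q_i$ on $G_i/B_i$. For an irreducible $G_i$-module $L$, Frobenius reciprocity and complete reducibility give
$$\operatorname{Hom}_{G_i}\big(L,H^p(G_i/B_i,M)\big)=H^p\big(B_i,\ (L^*\otimes\mathbb C_{\mu^{(i)}}\otimes\mathsf P_i)\otimes\mathsf Q_i\big).$$
The module $L^*\otimes\mathbb C_{\mu^{(i)}}\otimes\mathsf P_i$ is excellent by (V2). So the right side vanishes for $p>0$ by (V1). ∎

*Proof of Theorem C.* Let $W$ be the fibre of $\mathcal W$ over the standard flag. It is defined by the conditions $\phi_hV(k-1)\subset V(k)$, so it has the form required in Proposition 5. The Borel–Weil–Bott theorem on the fibres of the map from $G/B$ to the partial flag variety gives
$$H^p(\mathcal W,\mathcal E_{\mathbf d})=H^p\big(G/B,\ \mathbb C_\mu\otimes\operatorname{Sym}(W^*)\big),$$
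as in [OS1, §2]. Now apply Proposition 5. ∎

## 6. Proof of Theorem D

We construct convolution diagrams that are fibred in curves with $\chi(\mathcal O)<0$.

A negative coefficient for a subquiver gives one for $Q$: use the same datum and set the other arrow variables to zero. Reversing all arrows is also harmless in the construction below, since we can dualise all spaces and replace subspaces by their annihilators. It therefore suffices to treat three quivers, whose vertices we name by their vector spaces:

1. $A\to V$, $V\to C$, $V\to U$.
2. $A\to V'$, $V\to V'$, $V\to C$, $V\to U$.
3. $V'\to A$, $V\to V'$, $V\to C$, $V\to U$.

**The data.** Let $\dim U=6$, and let the other spaces have dimension $28$. We use a subspace $\Pi\subset U$ of dimension $2$ and, for $1\le j\le7$, the following subspaces:

* $A_j\subset A$ and $C_j\subset C$, of dimension $4j$;
* $F_j\subset V$ and $F_j'\subset V'$, of dimension $j$;
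* $M_j$, of dimension $7+3j$, lying in $V$ in case 1 and in $V'$ in case 2.

We specify the type of flag by listing its steps from $0$ upwards. Each entry enlarges the subspace at one vertex.

1. $\Pi;\ \ C_1,F_1,\dots,C_7,F_7;\ \ U;\ \ M_1,A_1,\dots,M_7,A_7$.
2. $\Pi;\ \ F_7';\ \ C_1,F_1,\dots,C_7,F_7;\ \ U;\ \ M_1,A_1,\dots,M_7,A_7;\ \ V$.
3. $\Pi;\ \ A_1,F_1',\dots,A_7,F_7';\ \ C_1,F_1,\dots,C_7,F_7;\ \ U;\ \ V';\ \ V$.

The defining condition of $\mathcal W$ says that each arrow maps each listed subspace at its tail into the most recently listed subspace at its head.

Let $Y$ be the variety of pairs of partial flags $(A_\bullet,C_\bullet)$. Let $\mathbf d_s$ be the dominant datum with weight $s\cdot(6^4,5^4,\dots,0^4)$ at $A$ and at $C$, and weight zero elsewhere. Here the exponents denote repetition. Then $\mathcal E_{\mathbf d_s}$ is the pullback of $\mathcal L^{s}$ for an ample line bundle $\mathcal L$ on $Y$.

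**Lemma 6.** *The general fibre of $\mathcal W\to E\times Y$ is a smooth projective curve with $\chi(\mathcal O)=-7$.*

*Proof.* The general fibre is smooth because $\mathcal W$ is smooth and we work in characteristic zero.

At a general point of $E\times Y$, the maps between the $28$-dimensional spaces are isomorphisms. Use them to identify these spaces with $V$. The two flags are then opposite, so there is a decomposition $V=V_1\oplus\dots\oplus V_7$ with $\dim V_j=4$ and
$$A_j=V_1\oplus\dots\oplus V_j,\qquad C_{7-j}=V_{j+1}\oplus\dots\oplus V_7.$$
The map $\psi:V\to U$ takes the $V_j$ isomorphically onto seven general $4$-dimensional subspaces $U_j\subset U$.

Consider a point of the fibre, and put $F=F_7$. In all cases $F_j\subset F\cap C_j$. In cases 1 and 2 we have $F+A_j\subset M_j$, and in case 3 we have $F'_j\subset F\cap A_j$. Hence
$$\dim(F\cap A_j)\ge j,\qquad\dim(F\cap C_j)\ge j.$$
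Since $V=A_j\oplus C_{7-j}$ and $\dim F=7$, these are equalities, and $F=(F\cap A_j)\oplus(F\cap C_{7-j})$ for every $j$. So $F$ is stable under the projections onto the $V_j$. Thus $F=\ell_1\oplus\dots\oplus\ell_7$ for lines $\ell_j\subset V_j$.

Conversely, any such $F$ determines $F_j=F\cap C_j$, $F_j'=F\cap A_j$ and $M_j=F+A_j$. The only remaining condition is that $\psi(\ell_j)\subset\Pi$ for all $j$.

Consider
$$\Gamma=\{\Pi\in\operatorname{Gr}(2,U):\ \Pi\cap U_j\ne0\text{ for }j=1,\dots,7\}.$$
Each of these conditions is a Schubert hyperplane section of the $8$-dimensional Grassmannian. Its singular locus $\{\Pi\subset U_j\}$ has codimension $4$ in the Grassmannian. By Kleiman's transversality theorem, $\Gamma$ is a smooth curve, cut out transversally and missing these loci.

Hence $\Pi\in\Gamma$ determines every $\ell_j$. The fibre therefore maps bijectively, and so isomorphically, onto $\Gamma$.

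The Grassmannian $\operatorname{Gr}(2,6)$ has degree $14$ and canonical bundle $\mathcal O(-6)$. By adjunction, the canonical bundle of $\Gamma$ is $\mathcal O_\Gamma(1)$, of degree $14$. Thus $\chi(\mathcal O_\Gamma)=-7$. ∎

*Proof of Theorem D.* Fix a general $\phi\in E$. Let $\mathcal W_\phi$ be the fibre of $\mathcal W\to E$ over $\phi$, and let $f:\mathcal W_\phi\to Y$ be the projection. By Lemma 6, the alternating sum of the ranks of the sheaves $R^pf_*\mathcal O$ is $-7$. With $e=\dim Y$, the projection formula gives
$$\chi(\mathcal W_\phi,f^*\mathcal L^s)=-7\,\frac{c_1(\mathcal L)^e}{e!}\,s^e+O(s^{e-1}).$$
Choose $s$ so large that this is negative.

The map $\mathcal W\to E$ is projective, and it is flat over a neighbourhood of $\phi$. So the groups $H^p(\mathcal W,\mathcal E_{\mathbf d_s})$ are finitely generated graded $\mathbb C[E]$-modules, and the alternating sum of their ranks is
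$$\rho=\chi(\mathcal W_\phi,f^*\mathcal L^s)<0.$$
The alternating sum of their Hilbert series is therefore asymptotic to $\rho\,(1-t)^{-\dim E}$ as $t\to1^-$. In particular, this power series has a negative coefficient.

By (1), the series equals
$$\sum_\lambda\mathcal K_{\lambda,\mathbf d_s}(t,\dots,t)\,s_\lambda(1,\dots,1).$$
Each $s_\lambda(1,\dots,1)$ is positive, so some $\mathcal K_{\lambda,\mathbf d_s}$ has a negative coefficient. ∎
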